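\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Zeros of Epstein zeta functions in short intervals]{Zeros of Epstein zeta functions near the critical line in short intervals}
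\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E(s,Q)$ be the Epstein zeta function of a positive definite integral binary form with fundamental discriminant and class number greater than $1$. Lee found an asymptotic formula, conditional in general, for the number of its zeros with $\Re s>1/2+1/G$ and $T<\Im s<2T$, where $G=(\log T)^\theta$. We prove unconditionally, for all $0<\theta<1$ and in a wider range of $G$, that this formula holds in almost all intervals $t<\Im s\le t+h$ if and only if $h\ge G^{-o(1)}$, and we find the exact order of the mean error for small $h$. Below this threshold we prove a different formula, which depends on the primes up to $e^{1/h}$, and an explicit limit law.
\end{abstract}

\section{Introduction}

Let $K$ be an imaginary quadratic field with discriminant $D$, class number $h_D>1$ and $w_D$ units. A character $\chi$ of the class group has a Hecke $L$-function $L(s,\chi)=L(s,\bar\chi)$, which is holomorphic for $s\neq1$ and grows polynomially in vertical strips. If $Q$ is a positive definite integral binary form of discriminant $D$, corresponding to the ideal $\mathfrak a_Q$, then
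$$E(s,Q):=\sum_{(m,n)\ne(0,0)}Q(m,n)^{-s}=\frac{w_D}{h_D}\sum_\chi\overline{\chi(\mathfrak a_Q)}L(s,\chi).$$
Pair the conjugate characters and drop the terms that vanish. Some nontrivial character survives, since the classes of $\mathfrak a_Q^{\pm1}$ do not exhaust the class group. So $E(s,Q)$ has the form
$$F(s)=\sum_{j=1}^Jb_jL_j(s),\qquad J\ge2,\quad b_j\in\mathbb C\setminus\{0\},$$
where $L_j(s)=L(s,\chi_j)$ and $\chi_j\ne\chi_l,\bar\chi_l$ for $j\ne l$. We fix any such $F$. Write $\log L_j(s)=\sum_na_j(n)n^{-s}$. The $a_j(n)$ are real, bounded by $2$ and supported on prime powers, and the prime ideal theorem gives
\begin{equation}\label{soc}
\sum_{p\le y}\frac{a_j(p)a_l(p)}p=\delta_{j,l}\,\xi_j\log\log y+c_{j,l}+O\Big(\frac1{\log^2y}\Big).
\end{equation}
Here $\xi_j=2$ if $\chi_j$ is real and $\xi_j=1$ otherwise. (The values $4$ and $2$ printed in \cite{Le2} should be multiplied by the density $1/2$ of the split primes.)

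Let $N_F(\sigma:t_1,t_2)$ count the zeros $\rho=\beta+i\gamma$ of $F$ with $\beta>\sigma$ and $t_1<\gamma\le t_2$. Zeros of $E(s,Q)$ with $\beta>1$ were found by Davenport and Heilbronn \cite{DH}. For fixed $\sigma>1/2$, an asymptotic formula for the zero count is due to Lee \cite{Le1}, and error terms were obtained by Gonek and Lee \cite{GL} and by Lamzouri \cite{La}.

Closer to the critical line, Bombieri and Hejhal \cite{BH} proved under the generalized Riemann hypothesis (GRH) and a spacing hypothesis that almost all zeros of $E(s,Q)$ are on the line. They conjectured that the number of the others has order $T\log T/\sqrt{\log\log T}$. Hejhal \cite{He} found the order of $N_F(1/2+1/G:T,2T)$ for almost all combinations of two $L$-functions, when $(\log T)^\varepsilon\le G\le\log T/(\log\log T)^{1+\varepsilon}$, and conjectured an asymptotic formula. The main theorem of Lee \cite{Le2} is
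\begin{equation}\label{lee}
N_F\Big(\frac12+\frac1G:T,2T\Big)=K_0\frac{TG}{\sqrt{\log G}}+O\Big(\frac{TG}{(\log G)^{5/4}}\Big)
\end{equation}
for $G=(\log T)^\theta$, $0<\theta<1$. It assumes a conjecture on the mean of $\log|F|$, unless $J=2$ and $\theta<1/13$. Lamzouri and Lee \cite{LL} proved \eqref{lee} for real $b_j$ and $\log\log T\le G\le(\log T)^\nu$, with $\nu\asymp1/J$.

Our aim is to determine the shortest intervals in which \eqref{lee} persists, and to find what replaces it in shorter ones. Put
$$\cN_h(t):=\frac{\sqrt{\log G}}{hG}\,N_F\Big(\frac12+\frac1G:t,t+h\Big).$$
Let $\bZ=(Z_1,\dots,Z_J)$ have independent centred normal coordinates with variances $\xi_j/2$. For $v>0$ and $\bu\in\mathbb R^J$ define
$$\varrho(v,\bu):=\frac1{2\pi}\frac{\partial}{\partial v}\,\E\Big[\max_j\,(u_j+\sqrt v\,Z_j)\Big].$$
The constant in \eqref{lee} is $K_0=\varrho(1,0)=\E[\max_jZ_j]/4\pi>0$. When $J=2$,
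$$\varrho(v,\bu)=\frac{\sqrt{\xi_1+\xi_2}}{8\pi^{3/2}\sqrt v}\exp\Big(-\frac{(u_1-u_2)^2}{(\xi_1+\xi_2)v}\Big).$$
We write $\log_3T=\log\log\log T$. GRH refers to $L_1,\dots,L_J$. The letters $c$ and $C$ denote small and large positive constants depending on $F$.

We begin with a result on individual intervals, which is an input for the other two.

\begin{theorem}\label{thm1}
Let $G,R\ge C$ and $H\le T$, and suppose that
$$\log H\ge RG\log\Big(3+\frac{\log T}G\Big).$$
Then $\cN_H(T)\ge K_0-O(1/\log G+R^{-c})$. Moreover
$$\cN_H(T)=K_0+O\Big(\frac1{\log G}+R^{-c}\Big)$$
if GRH holds, and unconditionally if $H=T$ and $\log T\ge RG\log_3T$.
\end{theorem}

For $G=(\log T)^\theta$ this gives \eqref{lee} unconditionally, with $3/2$ in place of $5/4$. It gives the lower bound in \eqref{lee} in every interval of length at least $\exp((\log T)^{\theta+\varepsilon})$. Taking $G$ to be a small multiple of $\log T$, we also find $\gg_\varepsilon T^\varepsilon\log T/\sqrt{\log\log T}$ zeros off the line with $T<\gamma\le T+T^\varepsilon$.

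The central result of the paper is that the number of zeros in a very short interval can be read off from the small primes.

\begin{theorem}\label{thm2}
Let $\varepsilon>0$, $G_0(\varepsilon)\le G\le c\log T/\log_3T$ and $G^{-1+\varepsilon}\le h\le1/2$. Write $h=G^{-\alpha}$ and
$$\bu_h(t):=\Big(\Re\sum_{p\le e^{1/h}}\frac{a_j(p)}{p^{1/2+it}}\Big)_{j\le J}.$$
Then
$$\frac1T\int_T^{2T}\Big|\cN_h(t)-\varrho\Big(1-\alpha,\frac{\bu_h(t)}{\sqrt{\log G}}\Big)\Big|\,dt\ll_\varepsilon\frac{\sqrt{\log(1/h)}}{\log G}+\Big(\frac{G\log_3T}{\log T}\Big)^c.$$
Under GRH, $\log_3T$ may be deleted in both places.
\end{theorem}

From it we deduce our main theorem.

\begin{theorem}\label{thm3}
Let $0<h\le T$, and let $t$ be uniformly distributed in $[T,2T]$.

{\rm(a)} Suppose that $G\to\infty$ and $G=o(\log T/\log_3T)$. Under GRH it is enough that $G\to\infty$ and $G=o(\log T)$. Then $\cN_h(t)\to K_0$ in probability if and only if $h\ge G^{-o(1)}$. More precisely, if $\log^+(1/h)/\log G\to\alpha\in[0,\infty]$, then $\cN_h(t)$ converges in distribution to $\varrho(1-\alpha,\sqrt\alpha\,\bZ)$ when $\alpha<1$, and to $0$ when $\alpha\ge1$.

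{\rm(b)} If $C\le G\le\log T/(\log\log T)^C$, then
$$\frac1T\int_T^{2T}|\cN_h(t)-K_0|\,dt\ll\min\Big(1,\frac{\log(2+1/h)}{\log G}\Big).$$
For $h\le c$ the two sides have the same order of magnitude.
\end{theorem}

Thus, for every $0<\theta<1$, Lee's formula holds in almost all unit intervals, with a mean relative error smaller than that in \eqref{lee}. It fails in intervals of length $(\log T)^{-\varepsilon}$. For $J=2$ the limit in (a) is $K_0(1-\alpha)^{-1/2}\exp(-\alpha W^2/(2-2\alpha))$, with $W$ standard normal.

Two questions are left open. We cannot remove GRH from the statements above that use it. We also do not determine the least length for which the formula holds in \emph{every} interval.

The proofs build on several earlier ideas. That zeros arise only where no single $L_j$ dominates is the principle of \cite{BH}. Proposition \ref{p1} follows the expansion of the random model in \cite{Le2,LL}. The decomposition in Lemma \ref{poly} is modelled on Radziwi\l\l{} and Soundararajan \cite{RS} and Harper \cite{Ha}, and \eqref{level} is a noise operator estimate as in \cite{OD}. Lemma \ref{logder} combines Nevanlinna's treatment of logarithmic derivatives with an absorption argument of Selberg \cite{Se}. Using a shortage of zeros to control a Dirichlet series is a theme of Balasubramanian and Ramachandra \cite{BR}. For the splitting of the primes at $e^{1/h}$, compare Bourgade \cite{Bo}.

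\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Let the $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. Put $\ba(n)=(a_j(n))_{j\le J}$, $\log\mathbf b=(\log b_j)_{j\le J}$ and
$$\bL(s:X)=\log\mathbf b+\sum_n\frac{\ba(n)X(n)}{n^s},\qquad f_0(w)=\log\Big|\sum_je^{w_j}\Big|\quad(w\in\mathbb C^J).$$
Let $\cM(\sigma)=\E[f_0(\bL(\sigma:X))]$. By \eqref{soc}, the Dirichlet series of $F$ is not zero. Let $c_0n_0^{-s}$ be its first nonzero term. Fix $\sigma_1\ge2$ such that, for $\Re s\ge\sigma_1$, the modulus of this term is at least twice the sum of the moduli of the others.

\begin{prop}\label{p1}
The function $\cM$ is convex on $(1/2,\infty)$ and equals $\log|c_0n_0^{-\sigma}|$ for $\sigma\ge\sigma_1$. The measure $\mu=\cM''$ satisfies, as $r\to0$,
$$\mu\big((\tfrac12+r,\infty)\big)=\frac{2\pi K_0}{r\sqrt{\log(1/r)}}\Big(1+O\Big(\frac1{\log(1/r)}\Big)\Big).$$
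\end{prop}

From now on $(\log T)^{10}\le H\le T$, and $\av{\cdot}$ is the mean over $t\in[T,T+H]$. A function of $X$ is averaged by setting $X(p)=p^{-it}$. We call $(r,R)$ \emph{admissible} if
$$0<r\le\sigma_1,\qquad R\ge C,\qquad r\log H\ge R\log(3+r\log T).$$
We call it \emph{regular} if, in addition, either GRH holds, or $H=T$ and $r\log T\ge R\log_3T$. Since $\log(3+r\log T)\ge2$, both properties pass to $(kr,R')$ whenever $1\le k\le\sigma_1/r$ and $C\le R'\le\sqrt kR$. Set
$$\tau_r=\log(3+1/r),\quad M=H^{1/\sqrt R},\quad\Lambda=R^{1/(500J)},\quad\eta=\Lambda^{-1/10},\quad x=\eta r.$$
Then
\begin{equation}\label{sizes}
M\ge e^{\sqrt R/r},\qquad M^x\ge(3+r\log T)^{R^{1/3}},\qquad R+\tau_r\ll\log H,
\end{equation}
so fixed negative powers of $M$ and $H$ will be negligible.

Let $\bP(s:X)$ be $\bL(s:X)$ with the sum restricted to $n\le M$, and let $\bP(s)=\bP(s:1)$. Fix a radial probability density $\kappa$ on $\mathbb C^J$ whose Fourier transform is smooth and compactly supported. Put
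$$\kappa_\Lambda(w)=\Lambda^{2J}\kappa(\Lambda w),\qquad f=f_0*\kappa_\Lambda.$$
We use $f(\bP(s))$ as a smooth substitute for $\log|F(s)|$.

\begin{prop}\label{p2}
If $(r,R)$ is admissible and $r/4\le\Re s-1/2\le8r$, then
$$\av{f(\bP(s+it))}=\cM(\Re s)+O(\eta^5\tau_r^{-1/2}),\qquad\av{f(\bP(s+it))^2}\ll\tau_r+\log^2R.$$
\end{prop}

\begin{prop}\label{p3}
Let $(r,R)$ be admissible and $r\le h\le\sigma_1$. Let $\phi\ge0$ be smooth and supported in $r\le\Re s-1/2\le4r$, $|\Im s|\le h$, with derivatives of order $k$ bounded by $O(x^{-k})$ for $0\le k\le2$. With $dA$ denoting area, put
$$I(t)=\int\Delta\phi(s)\big(f(\bP(s+it))-\log|F(s+it)|\big)\,dA(s).$$
Then
$$\av{\max(I,0)}\ll\eta h\Big(\frac1{r\sqrt{\tau_r}}+\frac{N_F(1/2+r-2x:T,T+H)}H\Big).$$
If $(r,R)$ is regular, the second term may be omitted.
\end{prop}

\begin{prop}\label{p4}
If $(r,R)$ is regular, $r\le1/3$ and $\sigma=1/2+r$, then
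$$\av{\log|F(\sigma+it)|}\le\cM(\sigma)+O(\eta\tau_r^{-1/2}).$$
\end{prop}

All the propositions are proved in \S\ref{sec3}. Write $\delta=1/G$ and $\tau=\log G$.

\subsection*{Proof of Theorem \ref{thm1}}
The hypothesis gives $H\ge(\log T)^R$. After halving $R$, the pair $(\delta/2,R)$ is admissible, and it is regular in the cases where an asymptotic formula is claimed. Let $\mu_F$ place mass $2\pi/H$ at $\beta$ for each zero with $\beta>1/2$ and $T<\gamma\le T+H$. Both $\mu_F$ and $\mu$ vanish beyond $\sigma_1$.

Let $\psi\ge0$ be supported in $[1/2+r,1/2+4r]$, with $\psi^{(k)}\ll x^{-k}$. Take $\phi(s)=\psi(\Re s)\psi_0(\Im s/r)$, where $\psi_0$ is a fixed bump function of integral $1$. Recall that
\begin{equation}\label{riesz}
\int\Delta\phi(s)\log|F(s+it)|\,dA(s)=2\pi\sum_\rho\phi(\rho-it),
\end{equation}
and that a unit interval contains $O(\log T)$ ordinates. Propositions \ref{p2} and \ref{p3} give
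\begin{equation}\label{onesided}
\int\psi\,d(\mu_F-\mu)\ge-C\eta\Big(\frac1{r\sqrt{\tau_r}}+\mu_F\big((\tfrac12+r-2x,\infty)\big)\Big),
\end{equation}
without the last term in the regular case. A test function supported in $[1/2+r_0,\infty)$, with $r_0\asymp\delta$, will be cut smoothly into dyadic pieces. To the $i$th piece we apply \eqref{onesided} with $(2^ir_0,2^{i/2}R)$. The values of $\eta$ then decrease geometrically, and $\tau_{2^ir_0}\gg\tau/(1+i)$, so the errors are summable.

Take $r_0=(1+3\eta)\delta$, and let $\psi$ rise from $0$ at $1/2+r_0$ to $1$ at $1/2+r_0+\eta\delta$. We obtain
$$(1+C\eta)\,\mu_F\big((\tfrac12+\delta,\infty)\big)\ge\mu\big((\tfrac12+\delta+4\eta\delta,\infty)\big)-C\eta G\tau^{-1/2}.$$
By Proposition \ref{p1}, this is the lower bound.

Now suppose that we are in the regular case. Littlewood's lemma and Proposition \ref{p1} give
$$\int\max(u-\sigma,0)\,d(\mu_F-\mu)(u)=\av{\log|F(\sigma+it)|}-\cM(\sigma)+O\Big(\frac{\log T}H\Big).$$
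Let $\Psi(u)$ be a smooth average of $\max(u-\sigma,0)$ over $\delta/2\le\sigma-1/2\le3\delta/4$. By Proposition \ref{p4},
$$\int\Psi\,d(\mu_F-\mu)\le C\eta\tau^{-1/2}.$$
This time let $\psi$ rise from $0$ at $1/2+\delta-\eta\delta$ to $1$ at $1/2+\delta$. Then $\Psi-\delta\psi/8\ge0$, and its dyadic piece at scale $r$ is $r$ times a function allowed in \eqref{onesided}. Hence
$$\int(\Psi-\delta\psi/8)\,d(\mu_F-\mu)\ge-C\eta\tau^{-1/2}.$$
Subtracting gives $\int\psi\,d(\mu_F-\mu)\le C\eta G\tau^{-1/2}$, which is the upper bound. \qed

\subsection*{Proof of Theorem \ref{thm2}}
Constants may now depend on $\varepsilon$. Take $H=T$ and $R=(\log T/(G\log_3T))^{1/2}$, omitting $\log_3T$ under GRH. Decrease $R$, if necessary, until $\eta\ge1/\tau$. It is enough to prove the bound $\eta+\sqrt\lambda/\tau$, where $\lambda=\log(1/h)$. The pairs $(r,R)$ with $\delta\le r\le2\delta/\eta$ are regular, share the same $\bP$ and $f$, and have $\tau_r\asymp\tau$.

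Choose smooth cutoffs as follows. The function $\psi_1$ rises from $0$ to $1$ on $[1,1+\eta]$ and falls to $0$ on $[1/\eta,2/\eta]$. The function $\psi_2$ rises on $[0,\eta]$ and falls on $[1-\eta,1]$. Put $s_{u,y}=1/2+\delta u+ihy$, $\phi(s_{u,y})=\psi_1(u)\psi_2(y)$ and
$$S(t)=\frac{\sqrt\tau}{2\pi}\iint\psi_1''(u)\psi_2(y)f(\bP(s_{u,y}+it))\,du\,dy.$$
We have $\cN_h(t)\ge\sqrt\tau(hG)^{-1}\sum_\rho\phi(\rho-it)$ and
$$\Delta\phi\,dA=hG\big(\psi_1''\psi_2+(hG)^{-2}\psi_1\psi_2''\big)\,du\,dy.$$
Use \eqref{riesz}, and apply Proposition \ref{p3} to the dyadic pieces of $\phi$. The term with $\psi_2''$ is negligible by Proposition \ref{p2}, because $hG\ge G^\varepsilon$. This gives
$$\av{\max(S-\cN_h,0)}\ll\eta.$$
On the other hand, $\av S=K_0+O(\eta)$ by Propositions \ref{p1} and \ref{p2}, and $\av{\cN_h}=K_0+O(\eta)$ by Theorem \ref{thm1}. Therefore $\av{|\cN_h-S|}\ll\eta$, and the next proposition completes the proof. \qed

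\begin{prop}\label{p5}
In this setting, $\av{|S(t)-\varrho(1-\alpha,\bu_h(t)/\sqrt\tau)|}\ll\eta+\sqrt\lambda/\tau$.
\end{prop}

\subsection*{Proof of Theorem \ref{thm3}}
Since the maximum is Lipschitz and homogeneous, $\varrho$ and each of its derivatives are bounded when $v$ is bounded away from $0$. Also
\begin{equation}\label{rho}
\varrho(kv,\sqrt k\,\bu)=\frac{\varrho(v,\bu)}{\sqrt k},\qquad\partial_v\varrho=\frac14\sum_j\xi_j\,\partial_{u_j}^2\varrho,\qquad\nabla_{\bu}\varrho(v,0)=0.
\end{equation}
For the last identity, note that the $u_j$-derivative of $\E\max_l(u_l+\sqrt vZ_l)$ at $\bu=0$ is the probability that $Z_j$ is the largest coordinate, which does not depend on $v$.

Hence $\varrho(1-\alpha,\bu)-K_0\ll\alpha+|\bu|^2$ for $\alpha\le1/2$. As $\av{|\bu_h|^2}\ll\lambda$, Theorem \ref{thm2} gives
\begin{equation}\label{L1}
\av{|\cN_h-K_0|}\ll\frac{\log(2+1/h)}\tau+\Big(\frac{G\log_3T}{\log T}\Big)^c
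\end{equation}
for $G^{-1/2}\le h\le1/2$, again without $\log_3T$ under GRH. For $h<G^{-1/2}$ we simply use $\av{\cN_h}\ll1$. The identity
\begin{equation}\label{add}
\cN_{nh}(t)=\frac1n\sum_{0\le k<n}\cN_h(t+kh),
\end{equation}
with \eqref{L1} at $T$ and $2T$, extends \eqref{L1} to $1/2<h\le T$. This proves the upper bound in (b) and the case $\alpha=0$ of (a).

If $h\to0$ and $h\ge1/G$, then $e^{1/h}=T^{o(1)}$. By \eqref{soc} and the method of moments (see \eqref{mv} below), $\bu_h/\sqrt\lambda$ converges in distribution to $\bZ$. So Theorem \ref{thm2} gives (a) for $0<\alpha<1$.

For $\alpha\ge1$, fix $\alpha_1\in(0,1)$ and choose $n$ with $nh\sim G^{-\alpha_1}$. By \eqref{add} and concavity,
$$\limsup\av{\min(1,\cN_h)}\le\E\min\big(1,\varrho(1-\alpha_1,\sqrt{\alpha_1}\,\bZ)\big).$$
The right side tends to $0$ as $\alpha_1\to1$, because the maximum is almost surely linear near $\bZ$. For $\alpha>0$ the limit is never the constant $K_0$, since $\varrho(1-\alpha,0)>K_0$ for $0<\alpha<1$. Passing to subsequences gives the equivalence in (a).

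Finally, suppose that the lower bound in (b) fails along a sequence with $h\to0$ and $G\to\infty$. By (a) we must have $\lambda/\tau\to0$. The error in Theorem \ref{thm2} is then $o(\lambda/\tau)$. By Taylor's formula and \eqref{rho}, $(\tau/\lambda)(\cN_h-K_0)$ converges in distribution to
$$\frac{K_0}2+\frac12\sum_{j,l}\partial_{u_j}\partial_{u_l}\varrho(1,0)\,Z_jZ_l.$$
This is a nonzero polynomial in $\bZ$, and Fatou's lemma gives a contradiction. \qed

\section{Proof of propositions and lemmas}\label{sec3}

\subsection{Preliminary lemmas}
For $w\in\mathbb C^J$ put
$$m(w)=\max_j\Re w_j,\qquad\varsigma(w)=e^{f_0(w)-m(w)},\qquad g(w)=\sum_{j<l}\frac1{1+(\Re w_j-\Re w_l)^2}.$$
The weight $g$ detects near ties between the terms of $F$. It satisfies
\begin{equation}\label{temp}
g(w+w')\ll(1+|w'|^2)g(w).
\end{equation}
We write $[\varphi](w)$ for the integral of $|\varphi|$ over the unit ball about $w$, and $|\partial^n\varphi|$ for the norm of the $n$th real derivative. Let $f_1$ be the convolution of $\kappa_\Lambda$ with the indicator of $\{\varsigma<2\Lambda^{-1/2}\}$.

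\begin{lemma}\label{smooth}
{\rm(i)} We have $|\nabla f|\le R^{1/100}$, and $|\partial^nf|+|\partial^nf_1|\le R^{n/100}g$ for $n\ge2$.

{\rm(ii)} We have $f\ge f_0$ and $f-m\ll\log\Lambda$. For $q=1,2$, $[(f_0-m)^q]+[(f-m)^q]\ll g$.

{\rm(iii)} Where $\varsigma\ge\Lambda^{-1/2}$ we have $f-f_0\ll\Lambda^{-1}g$, and elsewhere $f_1\ge1/2$. Moreover $[f_1]\ll\Lambda^{-1}g$ and $[f-f_0]\ll\Lambda^{-1/2}g$.
\end{lemma}

\begin{proof}
Let $\Re w_j=m(w)$. In the unit ball about $w$, the set $\{\varsigma<y\}$ has volume $O(y^2)$: with the other coordinates fixed, the $j$th is confined to $O(1)$ discs of radius $O(y)$. If the two largest real parts differ by $\Gamma\ge\log2J$, then $\varsigma\ge1/2$ and $f_0-m\ll e^{-\Gamma}\ll g$. Otherwise $g\gg1$. This proves the bounds for $[(f_0-m)^q]$ and $[f_1]$. Also
$$m(w+w')-\Re(w_j+w_j')\ll(1+|w'|)^3g(w).$$
Convolution with $\kappa_\Lambda$ preserves linear functions, and $|\partial^n\kappa(w')|\ll_BC^n(1+|w'|)^{-B}$ for every $B$. Subtracting the linear function $\Re w_j$ from $f_0$, we get $|\partial^nf|\ll\Lambda^{2J}(C\Lambda)^ng$ for $n\ge2$. The rest of (i) and the bound for $[(f-m)^q]$ follow in the same way.

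Any translate of $\kappa_\Lambda$ gives mass $O(\Lambda^{2J}y^2)$ to $\{\varsigma<y\}$, so $f-m\ll\log\Lambda$. Subharmonicity of $f_0$ gives $f\ge f_0$.

The function $\varsigma$ is Lipschitz, whence the lower bound for $f_1$. If $\varsigma(w)\ge\Lambda^{-1/2}$, then $f_0$ is harmonic within distance $c\Lambda^{-1/2}$ of $w$, and this ball contributes nothing to $f(w)-f_0(w)$. Outside it $\kappa_\Lambda(w')\ll\Lambda^{-2}(1+|w'|)^{-2J-4}$, so $f-f_0\ll\Lambda^{-1}g$. The last assertion follows from this and the Cauchy--Schwarz inequality on $\{\varsigma<\Lambda^{-1/2}\}$.
\end{proof}

In the next two lemmas $(r,R)$ is admissible, $r/4\le\Re s-1/2\le8r$ and $\bP=\bP(s:X)$. The norms $\|\cdot\|_q$ refer to $X$. A \emph{polynomial} is a finite sum $Y=\sum c_{n,n'}X(n)\overline{X(n')}$ over coprime $n,n'$. It has \emph{degree} at most $d$ if each term involves at most $d$ primes, and it is \emph{short} if $n,n'\le H^{1/10}$. For short $Y$, termwise integration gives
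\begin{equation}\label{mv}
\av Y=\E Y+O(H^{-1/2}\|Y\|_2),\qquad\av{|Y|^2}\ll\|Y\|_2^2.
\end{equation}
For sums over prime powers and $q\ge2$, Khintchine's inequality gives
\begin{equation}\label{khin}
\Big\|\sum_{p,\nu}c_{p^\nu}X(p)^\nu\Big\|_q\ll\sqrt q\sum_\nu\Big(\sum_p|c_{p^\nu}|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{model}
If $[\varphi]\le Bg$ everywhere, then $\E|\varphi(\bP)|\ll B\tau_r^{-1/2}$. If $Y$ has degree at most $d$, then
$$\E[g(\bP)Y]\ll2^d\|Y\|_2\,\tau_r^{-1/2}.$$
Both statements also hold with $\bL(s:X)$ in place of $\bP$.
\end{lemma}

\begin{proof}
For $\zeta\in\mathbb C^J$, the function $\exp(i\Re(\zeta\cdot\bP))$ is a unimodular constant times $\prod_pe_p$, where $e_p$ depends only on $X(p)$ and $|e_p|=1$. Put $v_p=\Var e_p=1-|\E e_p|^2$. Expanding $\prod(\E e_p+(e_p-\E e_p))$ into orthogonal terms, we see that the part of degree at most $d$ has squared norm
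$$\sum_{|\mathcal S|\le d}\ \prod_{p\in\mathcal S}v_p\prod_{p\notin\mathcal S}(1-v_p)\le4^d\prod_p\Big(1-\frac34v_p\Big).$$
Hence
\begin{equation}\label{level}
\Big|\E\Big[Y\prod_pe_p\Big]\Big|\le2^d\|Y\|_2\exp\Big(-\frac38\sum_pv_p\Big).
\end{equation}
We have $e_p=1+i\Re(\zeta\cdot\ba(p)X(p)p^{-s})+O((|\zeta|+|\zeta|^2)/p)$ for $p\le M$. For small $r$, \eqref{soc} applied to the primes with $r^{-1/2}<\log p\le r^{-1}$ therefore gives
\begin{equation}\label{var}
\sum_pv_p\gg|\zeta|^2\tau_r\qquad(|\zeta|\le\exp(r^{-1/4})).
\end{equation}
The second assertion now follows from $(1+u^2)^{-1}=\frac12\int e^{iuy-|y|}\,dy$. It is trivial for $r\gg1$.

If $p$ exceeds a constant and $|\zeta\cdot\ba(p)|\ge|\zeta|/2$, then the term in $X(p)$ dominates the higher powers in the $C^3$ norm of the phase of $e_p$. Van der Corput's lemma then gives $\E e_p\ll_p|\zeta|^{-1/2}$. By \eqref{soc}, the number of such $p\le y$ tends to infinity with $y$, uniformly in $\zeta$. So for a suitable constant $y$,
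\begin{equation}\label{vdc}
\prod_{p\le y}|\E e_p|\ll(1+|\zeta|)^{-2J-1}.
\end{equation}
The contribution of the primes $p\le y$ to $\bP$ is thus bounded and has a bounded density. By independence and \eqref{temp}, $\E|\varphi(\bP)|\ll B\,\E g(\bP)\ll B\tau_r^{-1/2}$. The whole argument applies with $M=\infty$.
\end{proof}

The zeros come from near ties, which have probability about $\tau_r^{-1/2}$. The errors in the next lemma carry this factor, even when $R$ is only a large constant.

\begin{lemma}\label{poly}
There are polynomials $\cE,\cG\ge0$ with the following properties.

{\rm(i)} We have $g(\bP)\ll\cG$, the product $\cG\cE$ is short, $\|\cG\cE\|_2\ll1$ and $\E[\cG\cE]\ll R^{-1}\tau_r^{-1/2}$.

{\rm(ii)} If $\varphi$ is $f$, $f_1$ or a first derivative of $f$, there is a short polynomial $\cQ_\varphi$ in the primes $p\le M$ with $|\varphi(\bP)-\cQ_\varphi|\le g(\bP)\cE$.

{\rm(iii)} If $Y\ge0$ is a polynomial of bounded degree with $n,n'\le M^{O(1)}$, then
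$$\av{g(\bP)(1+R\cE)Y}\ll\|Y\|_4\,\tau_r^{-1/2}.$$
\end{lemma}

\begin{proof}
For $\ell\ge1$ let $\bB_\ell$ be the part of $\bP$ with $M^{2^{-\ell}}<n\le M^{2^{1-\ell}}$. Put $k_\ell=2\lceil R^{1/4}\rceil\ell^4$ and
$$\cE_\ell=(1+|\bB_\ell|^2)\frac{(R^{1/20}|\bB_\ell|)^{k_\ell}}{k_\ell!},\qquad\cE=\prod_\ell(1+\cE_\ell)-1.$$
The degree of $\cE_\ell$ is at most $k_\ell+2$. By \eqref{khin}, $\|\bB_\ell\|_q\ll\sqrt q$, and so
\begin{equation}\label{cost}
2^{k_\ell+2}\|\cE_\ell\|_{100\ell^2}\le(CR^{1/20-1/8})^{k_\ell}\le R^{-1}8^{-\ell}.
\end{equation}
Every polynomial in this proof has $n,n'\le M^{O(R^{1/4})}$, and is therefore short.

Let $\mathcal T_\ell=\sum_{k<k_\ell}(\bB_\ell\cdot\nabla)^k/k!$, where $\bB_\ell\cdot\nabla$ is the real directional derivative. Put $\cQ_\varphi=(\prod_\ell\mathcal T_\ell)\varphi(\log\mathbf b)$. Write each $\mathcal T_\ell$ as translation by $\bB_\ell$ minus the integral Taylor remainder, and expand the product. The term without remainders is $\varphi(\bP)$. By Lemma \ref{smooth}(i) and \eqref{temp}, the term with remainders at a set $\mathcal A\ne\emptyset$ of indices is at most $g(\bP)\prod_{\ell\in\mathcal A}\cE_\ell$ in modulus. This proves (ii).

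Next let $g_1=\sqrt g*\kappa$. Then $g_1\asymp\sqrt g$ and $|\partial^ng_1|\le C^ng_1$. For $\ell\ge0$ put $\mathbf S_\ell=\bB_1+\dots+\bB_\ell$ and $\cQ_\ell=(\prod_{i>\ell}\mathcal T_i)g_1(\log\mathbf b)$. The same expansion gives
\begin{equation}\label{rel}
|\cQ_\ell-g_1(\bP-\mathbf S_\ell)|\le g_1(\bP-\mathbf S_\ell)\Big(\prod_{i>\ell}(1+\cE_i)-1\Big).
\end{equation}
Let $\varpi_0=1$ and $\varpi_\ell=4^\ell\cE_\ell$, and define
$$\cG=\sum_{\ell\ge0}\varpi_\ell(1+|\mathbf S_\ell|^2)\cQ_\ell^2.$$
For the largest $\ell$ with $\varpi_\ell\ge1$, the last bracket in \eqref{rel} is less than $1/2$. So this term of $\cG$ alone is $\gg g(\bP)$. In the other direction, \eqref{rel} and \eqref{temp} give
$$\cG\ll g(\bP)(1+\cE)^2\sum_{\ell\ge0}\varpi_\ell(1+|\mathbf S_\ell|^2)^2.$$
Multiply by $(1+R\cE)Y$, expand in the $\cE_i$, and apply Lemma \ref{model} and H\"older's inequality to each term. Each $\cE_i$ occurs at most four times in a term, and costs $R^{-1}8^{-i}$ each time by \eqref{cost}. Also $\|(1+|\mathbf S_\ell|^2)^2\|_8\ll(1+\ell)^4$. The sums converge, and we get
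$$\E[\cG(1+R\cE)Y]\ll\|Y\|_4\,\tau_r^{-1/2},\qquad\|\cG(1+R\cE)Y\|_2\ll\|Y\|_4.$$
Together with \eqref{mv}, these prove (i) and (iii).
\end{proof}

\subsection{Proof of Proposition \ref{p1}}
Let $\bL=\bL(1/2+r:X)$. By Lemmas \ref{smooth} and \ref{model},
\begin{equation}\label{ff0}
0\le\E f(\bL)-\cM(\tfrac12+r)\ll\Lambda^{-1/2}\tau_r^{-1/2}.
\end{equation}
As $f$ is plurisubharmonic and Lipschitz, $\E f(\bL(s:X))$ is subharmonic in $s$. It depends only on $\Re s$, so it is convex. Letting $\Lambda\to\infty$ shows that $\cM$ is convex. The value of $\cM$ for $\sigma\ge\sigma_1$ follows by expanding the logarithm about the dominant term.

Let $r$ be small and $v=\log(1/r)$. Let $\mathfrak g_v$ be the density of the vector with independent circular complex Gaussian coordinates and $\E|w_j|^2=\xi_jv$. For $|\zeta|\le c$, we take logarithms in $\prod_p\E e_p$ and use \eqref{soc}. This shows that the characteristic function of $\bL$ is
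$$\exp\Big(-\frac v4\sum_j\xi_j|\zeta_j|^2+A(\zeta)+O(r^{1/2})\Big),$$
where $A$ is real analytic, independent of $r$, and $A(0)=0$. Larger $\zeta$ are controlled by \eqref{var} and \eqref{vdc}. By Fourier inversion, for any fixed $n$ the density of $\bL$ is
$$\sum_{|\mathbf k|<n}c_{\mathbf k}\,\partial^{\mathbf k}\mathfrak g_v+O(v^{-n/2}),\qquad c_{\mathbf 0}=1.$$
We integrate this against $f_0$ over $|w|\le v$, with $n$ large. The complement is negligible by Lemmas \ref{smooth}(ii) and \ref{model}, \eqref{khin} and the Cauchy--Schwarz inequality. Thus
$$\cM(\tfrac12+r)=\cM_0(v)+O(v^{-3}),\qquad\cM_0(v)=\sum_{\mathbf k}c_{\mathbf k}\int f_0\,\partial^{\mathbf k}\mathfrak g_v.$$
For $\varphi=f_0$ or $f$, Lemma \ref{smooth}(ii) gives, uniformly in $w_0$,
\begin{equation}\label{gauss}
\int|\varphi-m|(w_0+w)\,|\partial_v\partial^{\mathbf k}\mathfrak g_v(w)|\,dw\ll\frac1v\int g(w_0+w)\mathfrak g_{2v}(w)\,dw\ll v^{-3/2}.
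\end{equation}
By homogeneity, $\int m\,\partial^{\mathbf k}\mathfrak g_v$ is a constant times $v^{(1-|\mathbf k|)/2}$. Hence $\cM_0'(v)=2\pi K_0v^{-1/2}+O(v^{-3/2})$. By convexity, the one-sided derivatives of $\cM$ at $1/2+r$ lie between the difference quotients with steps $\pm r/v$. The proposition follows. \qed

\subsection{Proof of Proposition \ref{p2}}
The second bound follows from $f-m\ll\log\Lambda$ and \eqref{mv}. For $\varphi=f$ or $f_1$, Lemma \ref{poly} and \eqref{mv} give
\begin{equation}\label{transfer}
\av{\varphi(\bP)}=\E\varphi(\bP)+O(R^{-1}\tau_r^{-1/2}).
\end{equation}
In $\bL-\bP$, the powers of the primes $p\le M$ have $L^2$ norm $O(M^{-1/4})$, and can be discarded since $f$ is Lipschitz. The remainder is centred and independent of $\bP$, and its $L^4$ norm is $O(M^{-r/4}+M^{-1/4})$. By Taylor's formula and Lemmas \ref{smooth}(i) and \ref{model}, $\E f(\bL)-\E f(\bP)\ll R^{-1}\tau_r^{-1/2}$. Now use \eqref{ff0} and $\Lambda^{-1/2}=\eta^5$. \qed

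\subsection{Proof of Proposition \ref{p3}}
We work in a half-plane $\Re s>\sigma_0>1/2$. We assume that its boundary contains no zero or pole of $F$ or of the $L_j$. Below this can be arranged by an arbitrarily small change in $x$. Let $\omega_s$ be harmonic measure on the boundary.

Put $\tilde F=\sum_je^{P_j}$, where $\bP=(P_j)$, and
$$\Phi=\frac{F'}F-\frac{\tilde F'}{\tilde F}.$$
Let $\rho$ run over the zeros and poles of $F$ in the half-plane, and write $b=\beta-\sigma_0$ and $\rho^*=2\sigma_0-\bar\rho$. Let $\cB$ be their Blaschke product, so that $|\cB(s)|=\prod|s-\rho|/|s-\rho^*|$. For $\Re s=\sigma_0+y$ put
$$\cZ(s)=\sum_\rho\frac{y(y+b)}{|s-\rho^*|^2},\qquad\Theta(s)=\frac{M^{-y}\exp\int m(\bP)\,d\omega_s}{|\cB(s)\tilde F(s)|}.$$

\begin{lemma}\label{logder}
If $y>0$, $T/2\le\Im s\le3T$ and $\Theta(s)\le c$, then
$$y|\Phi(s)|\ll\Theta(s)\Big((1+y\log T)^3+y\int|\bP'|\,d\omega_s+y\Big|\frac{\tilde F'}{\tilde F}(s)\Big|+\frac{\cZ(s)}{|\cB(s)|}\Big).$$
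The same holds for a single $L$-function, with $F,\tilde F,m(\bP)$ replaced by $b_jL_j,e^{P_j},\Re P_j$.
\end{lemma}

\begin{proof}
By polynomial growth and \cite[\S3.9, Lemma $\alpha$]{Ti}, for $\Re\zeta\ge1/2$ and $|\Im\zeta-t|\le1$,
\begin{equation}\label{pf}
\frac{F'}F(\zeta)=\sum_{\beta\ge0,\ |\gamma-t|\le2}\frac1{\zeta-\rho}+O(\log(|t|+2)),
\end{equation}
apart from a polar term when $t$ is bounded. The sum is over $O(\log(|t|+2))$ zeros.

The function $W(\zeta)=M^{\zeta-\sigma_0}\cB\tilde F\Phi(\zeta)$ is holomorphic in the closed half-plane. The Dirichlet series of $\tilde F-F$ is supported on $n>M$, and
$$\tilde F\Phi=(\tilde F-F)F'/F-(\tilde F-F)'.$$
So $W$ is bounded for $\Re\zeta\ge\sigma_1+1$. By \eqref{pf}, it is $O_M(\log^2|\Im\zeta|)$ on suitable horizontal lines tending to infinity in both directions. The Phragm\'en--Lindel\"of principle gives $\log|W(s)|\le\int\log|W|\,d\omega_s$. On the boundary $W\ll e^{m(\bP)}(|F'/F|+|\bP'|)$, so Jensen's inequality yields
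\begin{equation}\label{pj}
|\Phi(s)|\ll\Theta(s)\bigg(\Big(\int|F'/F|^{1/2}d\omega_s\Big)^2+\int|\bP'|\,d\omega_s\bigg).
\end{equation}

Take $t=\Im s$. Let $k(\zeta)$ be the sum in \eqref{pf}, with $\rho$ replaced by $\rho^*$ whenever $\beta>\sigma_0$. Then $\Re k\ge0$, so $|k|^{1/2}\le\sqrt2\,\Re k^{1/2}$ and
$$\int|k|^{1/2}d\omega_s\le\sqrt2\,|k(s)|^{1/2}.$$
On the boundary, reflection only changes the sign of the real part of a term. So $F'/F\ll|k|+\log T$ there for $|\Im\zeta-t|\le1$. By \eqref{pf}, the rest of the boundary contributes $O(y\log T)$ to the first integral in \eqref{pj}. Finally,
$$\Big|k(s)-\frac{F'}F(s)\Big|\le\sum_\rho\frac{2b}{|s-\rho||s-\rho^*|}+O(\log T)\le\frac{2\cZ(s)}{y|\cB(s)|}+O(\log T).$$
Insert these bounds in \eqref{pj} and write $F'/F=\Phi+\tilde F'/\tilde F$. The resulting term $\Theta|\Phi|$ is absorbed by the left side.
\end{proof}

Now let $s_0=\sigma_0+x+it$, where $r/2\le\sigma_0-1/2\le5r$. Let $\cD_k$ be the disc about $s_0$ of radius $kx/10$. Put $m_0=m(\bP(s_0))$ and
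$$V=\int\big(|\bP(\zeta)-\bP(s_0)|^2+x^2|\bP'(\zeta)|^2\big)\,d\omega_{s_0}(\zeta).$$
As a function of the $p^{-it}$, this is a polynomial of degree $2$. We have $|n^{-\zeta}-n^{-s_0}|\ll n^{-\sigma_0}(|\zeta-s_0|\log n)^{1/4}$. So \eqref{khin} and Harnack's inequality give, respectively,
\begin{equation}\label{V}
\|V\|_q\ll_q\eta^{1/2},\qquad|\bP(s)-\bP(s_0)|^2+x^2|\bP'(s)|^2\ll V\quad(s\in\cD_5).
\end{equation}

We shall use a standard consequence of the Poisson--Jensen formula. Suppose that $\varphi$ is holomorphic and $O(1)$ on $\cD_2$, and $|\varphi|\ge e^{-B}$ somewhere in $\cD_1$, with $B\ge1$. Then the mean square of $\log|\varphi|$ on $\cD_1$ is $O(B^2)$. If $\varphi$ is holomorphic and $O(1)$ on $\cD_5$, then also $\log|\varphi|\ge-CB$ on some circle about $s_0$ in $\cD_3\setminus\cD_2$.

Let $\vartheta$ be the proportion of $\cD_1$ on which $\varsigma(\bP)<\Lambda^{-1/2}$. By Lemmas \ref{smooth}(iii) and \ref{model} and \eqref{transfer},
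\begin{equation}\label{theta}
\av\vartheta\ll\Lambda^{-1}\tau_r^{-1/2}.
\end{equation}

\begin{lemma}\label{approx}
{\rm(i)} If $V\le1$, $\vartheta\le1/2$ and $\cZ(s_0)\le R^{1/4}$, then for some constant $\mathfrak c\ne0$,
\begin{equation}\label{close}
\mathfrak cF=\tilde F+O(\Lambda^{-2}e^{m_0})\quad\text{on }\cD_2.
\end{equation}

{\rm(ii)} Let $(r,R)$ be regular, and put $\bE(s)=(\log b_j+\log L_j(s)-P_j(s))_{j\le J}$. Then
$$\bE(s)\ll M^{-x/4}(1+V)\quad\text{on }\cD_2.$$
This holds for every $t$ under GRH, and otherwise for all but a proportion $O(T^{-cr})$ of the $t$.
\end{lemma}

\begin{proof}
(i) We have
\begin{equation}\label{bl}
-\log|\cB(s)|=\frac12\sum_\rho\log\Big(1+\frac{4yb}{|s-\rho|^2}\Big).
\end{equation}
The mean of each term over $\cD_1$ is at most a constant times the corresponding term of $\cZ(s_0)$. Since $\vartheta\le1/2$, the function $\cB\tilde Fe^{-m_0}$ has modulus at least $\exp(-CR^{1/4})$ somewhere in $\cD_1$. It is bounded on $\cD_5$, so a bound of the same form holds on a circle in $\cD_3\setminus\cD_2$. On this circle $\Theta\le M^{-x/2}\exp(CR^{1/4})$, and Lemma \ref{logder} and \eqref{sizes} give $x\Phi\ll M^{-x/4}$. Integrating along the circle, we get $\mathfrak cF=\tilde F(1+O(M^{-x/4}))$ there. The maximum principle gives \eqref{close}.

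(ii) Let $\cZ'=\sum(x+b)^2/((x+b)^2+(t-\gamma)^2)$, summed over the zeros and poles of all the $L_j$ in the half-plane. Under GRH we always have $\cZ'\le1/2$. Otherwise we use the density estimate
$$N_{L_j}(\sigma:T/2,3T)\ll T^{1-c(\sigma-1/2)}\log T\qquad(\sigma\ge1/2).$$
For nonreal $\chi_j$, $L_j$ is cuspidal on $\mathrm{GL}_2$ and this is \cite[Theorem 1.1]{BLTZ}. For real $\chi_j$, $L_j$ is a product of two Dirichlet $L$-functions, and the estimate is due to Selberg \cite{Se} and Fujii \cite{Fu}. Each term of $\cZ'$ has integral $\pi(x+b)\le\pi(\beta-1/2)$ over $t\in\mathbb R$. Hence $\av{\cZ'}\ll T^{-cr}$, and we may assume that $\cZ'\le1/2$.

Then $|t-\gamma|\ge x+b$ for every term, and $\sum(x+b)^2/(t-\gamma)^2\le1$. Apply Lemma \ref{logder} to $b_jL_j$ in the half-strip $y\ge x/2$, $|\Im s-t|\le x/2$. There we have $\Theta=M^{-y}/|\cB|$, and $-\log|\cB|\le8y/x$ by \eqref{bl}. Also $\cZ\ll(y/x)^2$ and
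$$y|P_j'(s)|\le y\int|\bP'|\,d\omega_s\ll(y/x)^2V^{1/2}.$$
By \eqref{sizes}, $y|\bE'(s)|\ll M^{-3y/4}(1+V)$. Now integrate from $+\infty$.
\end{proof}

To prove the proposition, use a partition of unity to cut $\phi$ into $O(h/(\eta^2r))$ pieces, each supported in a disc of radius $x/20$. Shifting the averaging interval by $O(1)$ is harmless. So we may suppose that $I$ is an integral over $\cD_1$, and it is enough to prove
\begin{equation}\label{piece}
\av{\max(I,0)}\ll\eta^3\tau_r^{-1/2}+\eta^3rN_F(\sigma_0:T,T+H)/H,
\end{equation}
without the last term in the regular case.

Write $g=g(\bP(s_0))$. By \eqref{riesz}, $I\le\int\Delta\phi\,f(\bP)=\int\phi\,\Delta f(\bP)$. Since $\bP$ is holomorphic, $\Delta f(\bP)\ll|\partial^2f||\bP'|^2$. By Lemma \ref{smooth} and \eqref{V}, we always have $I\le CR^{1/50}V(1+V)g$, and we have $I\le C\log\Lambda$ when $V\le1$.

Call $t$ exceptional if $\cZ(s_0)>R^{1/4}$. In the regular case, use the exceptional set of Lemma \ref{approx}(ii) instead. Suppose that $t$ is not exceptional, $V\le1$ and $\vartheta\le1/2$. Then \eqref{close} holds, and there are two cases.

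If $g\le c$, one term of $\tilde F$ dominates on $\cD_1$, and neither $F$ nor $\tilde F$ vanishes there. So $I=\int\Delta\phi\,(f-f_0)(\bP)\ll\Lambda^{-1}g$.

If $g>c$, consider $f(\bP)-\log|\mathfrak cF|$. It is $O(\Lambda^{-1})$ where $\varsigma(\bP)\ge\Lambda^{-1/2}$, and its mean square on $\cD_1$ is $O(\log^2\Lambda)$. So $I\ll\Lambda^{-1}+\sqrt\vartheta\log\Lambda$.

Altogether, for every $t$ and any fixed integer $A\ge2$,
$$\max(I,0)\ll R^{1/50}V^Ag+\Lambda^{-1}g+\big(\vartheta+\sqrt{\vartheta g}+\mathbf 1_{t\text{ exceptional}}\big)\log\Lambda.$$
Take $A$ large in terms of $J$. By Lemma \ref{poly}(iii), \eqref{V} and \eqref{theta}, every term except the last has mean $O(\eta^3\tau_r^{-1/2})$. In the regular case so does the last, because either it is absent or $T^{-cr}\le(\log\log T)^{-cR}$. In general, each term of $\cZ(s_0)$ has integral $\pi x$ over $t\in\mathbb R$. So the proportion of exceptional $t$ is
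$$\ll R^{-1/4}\big(xN_F(\sigma_0:T,T+H)+\log^2T\big)/H.$$
This proves \eqref{piece}. \qed

\subsection{Proof of Proposition \ref{p4}}
Take $s_0=\sigma+it$. For the $t$ covered by Lemma \ref{approx}(ii) we have
$$\log|F|=f_0(\bP+\bE)\le f(\bP+\bE).$$

Suppose first that $H=T$ and $r\log T\ge R\log_3T$. Then $M^{-x/4}\le(\log\log T)^{-R^{1/3}}$, so we may replace $f(\bP+\bE)$ by $f(\bP)$. The standard bound $\av{|L_j(\sigma+it)|^2}\ll(\log T)^C$, valid uniformly for $\sigma\ge1/2$, gives $\av{(\log^+|F|)^2}\ll(\log\log T)^2$. The exceptional $t$ are therefore negligible by the Cauchy--Schwarz inequality, and Proposition \ref{p2} completes the proof.

Now assume GRH. By Taylor's formula and Lemmas \ref{poly}(ii) and \ref{approx}(ii),
$$f(\bP+\bE)=f(\bP)+\cQ_{\nabla f}\cdot\bE+O\big(R^{-1}g(\bP)(1+\cE)(1+V)^4\big),$$
where the dot is the real scalar product. The error has mean $O(R^{-1}\tau_r^{-1/2})$ by Lemma \ref{poly}(iii).

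For each monomial $(n/n')^{it}$ in $\cQ_{\nabla f}$, move the integral of $(n/n')^{s-\sigma}\bE(s)$ to $\Re s=2$ and integrate termwise. On the horizontal sides $\bE\ll M+\log^2T$, by the Borel--Carath\'eodory theorem. Since $n,n'\le H^{1/10}$, these sides and the off-diagonal terms contribute $O(H^{-1/2}\|\cQ_{\nabla f}\|_2)$ in total. A diagonal term requires $n/n'=p^\nu>M$ with $p\le M$. Hence $\nu\ge2$, and the diagonal contributes $O(M^{-1/4}\|\cQ_{\nabla f}\|_2)$. As $\|\cQ_{\nabla f}\|_2\ll R^{1/100}$, Proposition \ref{p2} again completes the proof. \qed

\subsection{Proof of Proposition \ref{p5}}
By \eqref{soc} and partial summation, for $\Re w\ge0$, $w\ll1$ and $2\le y_1\le y_2$,
\begin{equation}\label{cov}
\sum_{y_1<p\le y_2}\frac{a_j(p)a_l(p)}{p^{1+w}}=\delta_{j,l}\,\xi_j\int_{\log y_1}^{\log y_2}e^{-wq}\frac{dq}q+O\Big(\frac1{\log y_1}\Big).
\end{equation}
The integral is $O(\log(1+1/(|w|\log y_1)))$.

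Since $\eta\ge1/\tau$, we have $R\le\tau^C$. Let $A$ be a large constant, and define
$$\log z=\tau^A/h,\qquad\alpha'=\frac{\log\log z}\tau=\alpha+\frac{A\log\tau}\tau.$$
Exponents $C$ below do not depend on $A$. Regard $S$ as a function of $X$, and let $\E_z$ denote integration over the $X(p)$ with $p>z$. Write $\bP=\bP^\flat+\bP^\sharp$, where $\bP^\sharp$ collects the powers of the primes $p>z$.

\smallskip\noindent\emph{Step 1: averaging over the large primes in the model.}
Put
$$v(u)=\int_{\log z}^{\log M}e^{-2\delta uq}\frac{dq}q.$$
For $1\le u\le2/\eta$ we have
\begin{equation}\label{vu}
v(u)=(1-\alpha')\tau-\log u+O(1),\qquad v'(u)=-\frac{1+O(\eta)}u.
\end{equation}
By \eqref{cov}, the covariance of $\bP^\sharp(s_{u,y})$ is that of $\mathfrak g_{v(u)}$, up to $O(\tau^{-A})$. If $|y-y'|\ge\tau^{-A/2}$, its covariance with $\bP^\sharp(s_{u',y'})$ is $O(\tau^{-A/2})$. The third moments of the summands add up to $O(z^{-1/2})$.

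Use Lindeberg's replacement argument to pass to Gaussian vectors, and then interpolate between covariance matrices. These steps need only derivatives of order at most three, and those of $f$ are $O(\tau^C)$. With $\tilde f(v,\cdot)=f*\mathfrak g_v$ we obtain, uniformly in the $X(p)$ with $p\le z$,
\begin{equation}\label{cond}
\E_zf(\bP(s_{u,y}))=\tilde f\big(v(u),\bP^\flat(s_{u,y})\big)+O(\tau^{C-A}).
\end{equation}
Apply the same argument to the product of the values of $f(\bP)-f(\bP^\flat)$ at two points. It shows that the conditional covariance of $f(\bP(s_{u,y}))$ and $f(\bP(s_{u',y'}))$ is $O(\tau^{C-A/2})$ when $|y-y'|\ge\tau^{-A/2}$. This covariance is always $O(\tau^C)$. For large $A$ we conclude that
\begin{equation}\label{condvar}
\|S-\E_zS\|_2\ll1/\tau.
\end{equation}

\smallskip\noindent\emph{Step 2: transfer to the mean over $t$.}
Let $S_1$ be $S$ with $f(\bP)$ replaced by $\cQ_f$. Recall that $\int|\psi_1''|\ll1/\eta$. Lemma \ref{poly}, and \eqref{mv} applied to $\cG\cE$ and $\E_z[\cG\cE]$, give
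$$\av{|S-S_1|}+\av{|\E_zS-\E_zS_1|}\ll(\eta R)^{-1}\ll\eta.$$

We claim that $\|S-S_1\|_2\ll\eta$ as well. Let $s=s_{u,y}$ and $s'=s_{u,y'}$, with $|s-s'|\ge G^{-1+\varepsilon/2}$. Apply \eqref{level} to $\exp(i\Re(\zeta\cdot\bP(s)+\zeta'\cdot\bP(s')))$ with $|\zeta|,|\zeta'|\le\tau$. By \eqref{cov}, the primes with $G^{1-\varepsilon/2}<\log p\le G^{1-\varepsilon/4}$ give
$$\sum_pv_p\gg(|\zeta|^2+|\zeta'|^2)\tau.$$
As in Lemma \ref{model}, it follows that $\E[g(\bP(s))g(\bP(s'))Y]\ll2^d\|Y\|_2/\tau$ for $Y$ of degree at most $d$. Expanding $\cE$ and using \eqref{cost}, we get
$$\E\big[g(\bP(s))\cE(s)\,g(\bP(s'))\cE(s')\big]\ll R^{-2}\tau^{-1}.$$
The remaining pairs $(y,y')$ have measure $O(G^{-\varepsilon/2})$, and for them the left side is $O(1)$. Minkowski's inequality in $u$ proves the claim.

The polynomial $S_1-\E_zS_1$ is short. By the claim and \eqref{condvar}, its $L^2$ norm is $O(\eta)$. So \eqref{mv} gives
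\begin{equation}\label{step2}
\av{|S-\E_zS|}\ll\eta.
\end{equation}

\smallskip\noindent\emph{Step 3: the conditional mean.}
From here on, error terms are measured by $\av{|\cdot|}$. In \eqref{cond} we may replace $\bP^\flat(s_{u,y})$ by $\bP^\flat(s_{0,y})$, since their difference has $L^2$ norm $O(\delta u\log z)=O(G^{-\varepsilon/2})$. By \eqref{gauss},
$$\partial_v\tilde f(v,w)=2\pi\varrho(v,\Re w)+O(v^{-3/2}).$$
Integrate once by parts in $u$, and use \eqref{vu} and \eqref{rho}. The range $1/\eta\le u\le2/\eta$ contributes $O(\eta)$, and the range $1\le u\le1+\eta$ gives
\begin{equation}\label{step3}
\E_zS=\int_0^1\varrho\Big(1-\alpha',\frac{\bu_h+\bB(y)}{\sqrt\tau}\Big)dy+O(\eta),\qquad\bB(y):=\Re\bP^\flat(s_{0,y})-\bu_h.
\end{equation}

\smallskip\noindent\emph{Step 4: the primes between $e^{1/h}$ and $z$.}
In the model, $\bB(y)=(B_j(y))$ is a constant vector plus a sum of independent centred terms indexed by $p\le z$. These terms are $O(p^{-1/2})$, and for $p\le e^{1/h}$ they are $O(p^{-1/2}h\log p+p^{-1})$. So the joint cumulants of orders three and four are $O(1)$. By \eqref{cov},
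$$\operatorname{Cov}(B_j(y),B_l(y'))\ll\log\frac2{|y-y'|},\qquad\E[B_j(y)B_l(y)]=\tfrac12\delta_{j,l}\,\xi_j(\alpha'-\alpha)\tau+O(1).$$
Expanding in cumulants, we see that the covariance of $B_jB_l(y)$ and $B_jB_l(y')$ is $O(\log^2(2/|y-y'|))$. Hence
$$\Big\|\int_0^1B_j\,dy\Big\|_2+\Big\|\int_0^1B_jB_l\,dy-\tfrac12\delta_{j,l}\,\xi_j(\alpha'-\alpha)\tau\Big\|_2\ll1.$$
Also $\|\bB(y)\|_4\ll\sqrt{\log\tau}$ and $\|\bu_h\|_2\ll\sqrt\lambda$. By \eqref{mv}, these bounds hold for means over $t$ too.

Expand the integrand in \eqref{step3} to second order about $\bu_h/\sqrt\tau$. By \eqref{rho} the gradient there is $O(|\bu_h|/\sqrt\tau)$, so the linear term contributes $O(\sqrt\lambda/\tau)$. The remainder contributes $O((\log\tau/\tau)^{3/2})$. Up to $O(1/\tau)$, the constant and quadratic terms give
$$\Big(\varrho+\frac{\alpha'-\alpha}4\sum_j\xi_j\,\partial_{u_j}^2\varrho\Big)\Big(1-\alpha',\frac{\bu_h}{\sqrt\tau}\Big)=\varrho\Big(1-\alpha,\frac{\bu_h}{\sqrt\tau}\Big)+O\big((\alpha'-\alpha)^2\big),$$
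by the heat equation in \eqref{rho}. Together with \eqref{step2}, this proves the proposition. \qed

\end{document}
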